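\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exs}[thm]{Examples}
\newtheorem{prob}[thm]{Problem}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\N}{\mathbb N}
\newcommand{\1}{\mathbf 1}\newcommand{\dd}{\mathrm d}
\newcommand{\g}{\mathfrak g}\newcommand{\fa}{\mathfrak a}\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}\newcommand{\fn}{\mathfrak n}\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}\newcommand{\fu}{\mathfrak u}\newcommand{\fw}{\mathfrak w}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
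\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Semibounded representations of graded Banach--Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the structure of the irreducible semibounded unitary representations of an arbitrary Banach--Lie group, assuming only that the cone of semiboundedness contains the generator of a circle of inner automorphisms. Every such representation is generated by commuting factors of five kinds: bounded representations, Fock representations, highest weight representations of simple hermitian groups, continuous tensor products over fields of Hilbert balls, and representations of finitary unitary Lie algebras by bounded operators. No Cartan subalgebra, invariant scalar product or symmetric structure is assumed. The hermitian Hilbert symmetric spaces are produced by the representation itself.\\
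{\em Keywords:} Banach--Lie group, semibounded representation, hermitian Lie group, continuous tensor product, Jordan triple, extremal element.\\
{\em MSC2020:} 22E65, 22E66, 17B65, 46L10.
\end{abstract}

\section*{Introduction}

Let $G$ be a Banach--Lie group with Lie algebra $\g$, and let $(\pi,\cH)$ be a unitary representation whose smooth vectors are dense. Write $W_\pi$ for the open cone of all points of $\g$ near which $x\mapsto\sup\Spec(i\dd\pi(x))$ is bounded. One calls $\pi$ {\it semibounded} if $W_\pi\neq\emptyset$, and {\it bounded} if $W_\pi=\g$.

In finite dimensions the irreducible semibounded representations are completely understood (\cite{Ne00}). As a projective representation, each is a tensor product of a Fock representation, of representations of compact simple groups, and of unitary highest weight representations of simple hermitian groups. The latter are classified in \cite{EHW83, Ja83}. This theory rests on Levi decompositions and Cartan subalgebras, which are not available for Banach--Lie algebras.

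The infinite dimensional theory has therefore advanced one family at a time: hermitian Lie groups in \cite{Ne12}, loop groups in \cite{Ne14}, the Virasoro group in \cite{NS15}. Holomorphic induction (\cite{Ne13}) applies to large classes of Banach--Lie groups, but it does not say which representations can be induced, or which Lie algebras have any. In \cite{Ne12} this is settled for groups acting on an irreducible hermitian symmetric space modelled on a Hilbert space. Reducible spaces, and spaces which are not Hilbert manifolds, are discussed among the open problems of that paper.

Here we treat all Banach--Lie groups at once. Our only hypothesis is that $W_\pi$ contains an element $d$ with $e^{2\pi\ad d}=\mathrm{id}$. The Structure Theorem~\ref{thm:main} asserts that an irreducible representation of this kind is generated by commuting factors of the five types listed in the abstract. Thus the representations classified in \cite[Sect.~7]{Ne12} are building blocks of the general theory, just as their finite dimensional counterparts are. We do not classify bounded representations, since these include the representations of all $C^*$-algebras. The theorem describes what semiboundedness adds to them.

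Section~\ref{sec:1} introduces the five types. The proof, completed in Section~\ref{sec:8}, has the following steps.
\begin{description}
\item[\rm(1)] A Lie algebra of operators normalized by $\dd\pi(\g)$ generates a factor, and $\dd\pi$ splits into a part belonging to this factor and a part commuting with it (Section~\ref{sec:2}). By Zorn's Lemma, it suffices to find one building block in a weak closure $\cJ$ of the second part.
\item[\rm(2)] The elements of highest degree in $\cJ$ form a Jordan triple. A spectral theorem decomposes them into flat elements and compact and non-compact tripotents (Section~\ref{sec:3}). These replace root vectors.
\item[\rm(3)] A flat element leads to a Heisenberg ideal (Section~\ref{sec:4}). A tripotent which cannot be split generates a locally finite ideal, which is compact or hermitian (Section~\ref{sec:5}).
\item[\rm(4)] If all tripotents can be split, then compact ones lead to bounded representations (Section~\ref{sec:6}). Non-compact ones have arbitrarily small lowest weights, and the gap in the Wallach set of $\mathfrak{sp}_4(\R)$ forces a continuous tensor product of rank one (Section~\ref{sec:7}).
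\end{description}

Step (1) is a graded form of the Borchers--Arveson Theorem (\cite{BR87}). Step (2) follows the spectral theory of Jordan triples (\cite{Lo77, Ka83}), and the use of inner ideals and extremal elements comes from \cite{Be77, ZK90, CSUW01}. The continuous tensor products go back to \cite{VGG74, Ber79}. The special role of $\mathfrak{su}_{1,n}$ for highest weight modules of current algebras was found by Jakobsen and Kac (\cite{JK89}). Appendix~\ref{app:a} states the main results that we quote, and Appendix~\ref{app:b} lists what remains open.

{\bf Notation and conventions:} Scalar products are linear in the first argument. Since our energy operators are bounded below, we speak of lowest weight modules in the proofs. Constants $C$ may change from line to line.

\tableofcontents

\section{Graded Lie groups and the five types of factors}\label{sec:1}

In this section we describe the building blocks and state the main result.

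\begin{defn}
A {\it graded Lie group} is a pair $(G,d)$ of a $1$-connected Banach--Lie group and an element $d\in\g$ with $e^{2\pi\ad d}=\mathrm{id}$. As $\ad d$ is bounded, there is an $m_0$ with $\g_\C=\bigoplus_{|j|\le m_0}\g_j$, where $\g_j:=\ker(\ad d-ij)$.
\end{defn}

Hermitian Lie groups have $m_0=1$, and so do the automorphism groups of all bounded symmetric domains in Banach spaces. Jacobi groups and groups acting on flag manifolds give longer gradings.

\begin{exs}\label{ex:models}
We need three families of irreducible projective representations.

(F) For a complex Hilbert space $\cK$, the group $\cK\rtimes\mathrm{Sp}_{\rm res}(\cK)$ acts projectively on the symmetric Fock space over $\cK$ (\cite{Sh62}). Its Lie algebra acts by normally ordered polynomials of degree $\le2$ in the creation and annihilation operators.

(H) For a simple positive $JH^*$-triple $\fp$, let $\g(\fp)=\mathfrak{aut}(\fp)\oplus\fp$ be the Lie algebra of the associated symmetric Hilbert domain. We consider its unitary highest weight representations. They are listed in \cite{EHW83, Ja83} if $\dim\fp<\infty$, and in the Classification Theorem of \cite[Sect.~7]{Ne12} otherwise.

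(C) Let $\mu$ be a finite measure on a compact space $X$ and $\cE$ a Hilbert $C(X)$-module, with triple product
\begin{equation}\label{eq:ball}
\{x,y,z\}=\la x,y\ra z+\la z,y\ra x .
\end{equation}
The Lie algebra $\g(\cE)=\fu(\cE)\oplus\cE$ generates the M\"obius transformations of the unit ball of $\cE$. Expanding the logarithm shows that
\[ \exp\Big(-\int_X\log(1-\la z,w\ra)\,\dd\mu\Big) \]
is a positive definite kernel on this ball. The M\"obius group acts projectively on the corresponding Hilbert space $\cH_\mu$. The Lie algebra module is generated by the constant function $\Omega$, and it is determined by the relations $y^*\Omega=0$ and $[y^*,x]\Omega=\mu(\la x,y\ra)\Omega$ for $x,y\in\cE$.
\end{exs}

\begin{defn}\label{def:types}
Let $(\pi,\cH)$ be a unitary representation of $G$ and $M\subseteq B(\cH)$ a factor normalized by $\pi(G)$. We say that $M$ is
\begin{description}
\item[of type (B)] if the action of $G$ on $M$ is continuous for the norm topology of $\mathrm{Aut}(M)$;
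\item[of type (F), (H) or (C)] if $\cH=\cH_1\otimes\cH_2$, $M=B(\cH_1)\otimes\1$ and $\pi=\pi_1\otimes\pi_2$ projectively, where $\pi_1$ is the pullback of a representation from the respective family in Examples~\ref{ex:models} along a continuous homomorphism of Lie algebras;
\item[of type (U)] if $M$ is generated by a $\pi(G)$-invariant Lie algebra of bounded skew-hermitian operators which is isomorphic to a dense subalgebra of finite rank operators in $\fu_2(\cK)$, and the action of $G$ extends to a norm continuous action on $\fu_2(\cK)$. Here $\fu_2(\cK)$ is the Lie algebra of skew-hermitian Hilbert--Schmidt operators on an infinite dimensional real, complex or quaternionic Hilbert space.
\end{description}
\end{defn}

\begin{thm}[Structure Theorem]\label{thm:main}
Let $(G,d)$ be a graded Lie group and $(\pi,\cH)$ an irreducible semibounded representation with $d\in W_\pi$. Then $B(\cH)$ is generated by a family $(M_j)_{j\in J}$ of pairwise commuting factors with $\pi(G)\subseteq\mathrm U(M_j)\mathrm U(M_j')$, each of which is of type {\rm(B), (F), (H), (C)} or {\rm(U)}.

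If the lowest eigenspace of $-i\dd\pi(d)$ is finite dimensional, then $\cH$ is a tensor product $\bigotimes_{j\in J}(\cH_j,v_j)$ with $M_j=B(\cH_j)$.
\end{thm}

\begin{rem}
Since the $M_j$ generate $B(\cH)$, the actions of $G$ on them determine $\pi$ up to a character. The basic example of type (U) is the representation of the restricted unitary group on the charge zero sector of the fermionic Fock space.
\end{rem}

\section{Graded operators and factorization}\label{sec:2}

From now on $\pi$ is as in Theorem~\ref{thm:main}. In this section we place $\dd\pi(\g_\C)$ in an algebra in which weak limits can be taken.

As $\exp(2\pi d)$ is central, there is a constant $c$ for which $N:=-i\dd\pi(d)+c$ has spectrum in $\N_0$ and non-zero kernel $V$. Let $\cH_n:=\ker(N-n)$, let $P_n$ be the projection onto $\cH_0+\dots+\cH_n$, and let $\cD$ be the algebraic sum of the $\cH_n$. It consists of smooth vectors (Theorem~\ref{a:an}).

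\begin{defn}
An operator $X$ on $\cD$ is {\it homogeneous of degree} $j$ if $X\cH_n\subseteq\cH_{n+j}$ for all $n$. Let $\cO$ be the $*$-algebra of finite sums of homogeneous operators for which all seminorms $\|X\|_n:=\|XP_n\|$ are finite. We give $\cO$ the topology of $\sigma$-weak convergence of all blocks $P_kXP_n$. Multiplication is separately continuous, and closures in $\cO$ refer to this topology. For a graded subspace $I$ we write $I_j$, $I_+$ and $I_-$ for its parts of degree $j$, $>0$ and $<0$. Its commutant in $\cO$ is denoted $I^c$.
\end{defn}

Since $d\in W_\pi$, we have $|\la\dd\pi(y)\xi,\xi\ra|\le C\|y\|\la(N+1)\xi,\xi\ra$, and hence
\[ \|\dd\pi(y)\|_n\le C\|y\|(n+1). \]
So $L:=\dd\pi(\g_\C)+\C\1$ is a graded subalgebra of $\cO$. We say that $X\in\cO$ has {\it linear growth} if $\|X\|_n=O(n)$. Then $\cD$ consists of analytic vectors for $X$.

It follows that a closed graded subspace of $\cH$ which is $L$-invariant is $G$-invariant, hence trivial. Therefore $L^c=\C\1$, and $\cH$ is generated from $V$ by $L_+$.

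\begin{lem}\label{lem:basic}
{\rm(a)} If $X\in\cO$ is homogeneous of positive degree, then $\|X\|_n^2\le(n+1)\|[X^*,X]\|_n$.

{\rm(b)} If $Z=Z^*\in\cO_0$, $X\in\cO$ and $(\ad Z)^kX=0$, then $[Z,X]=0$.

{\rm(c)} If $Z=Z^*\in\cO$ and $[Z,[Z,N]]=0$, then $Z\in\cO_0$.
\end{lem}

\begin{proof}
(a) follows by induction from $\|X\|_n^2\le\|[X^*,X]\|_n+\|X\|_{n-1}^2$.

(b) The polynomial $t\mapsto e^{itZ}Xe^{-itZ}$ is bounded in each seminorm.

(c) The degree zero part of the hypothesis reads $\sum_{j>0}jZ_j^*Z_j=\sum_{j>0}jZ_jZ_j^*$. By induction on $n$, all $Z_j$ with $j>0$ vanish on $\cH_n$.
\end{proof}

\begin{defn}
A {\it normal subalgebra} is a graded $*$-invariant Lie subalgebra $I\subseteq\cO$ with degrees in $[-m_0,m_0]$ and $[L,I]\subseteq I$. Its von Neumann algebra $M_I$ is the commutant in $B(\cH)$ of the bounded elements of $I^c$.
\end{defn}

If $T\in I^c$ is homogeneous, then its polar part and the spectral projections of $T^*T$ lie in $I^c$. So $I^{cc}$ is the commutant of the bounded homogeneous elements of $I^c$. In particular, it contains the homogeneous elements of $M_I$.

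\begin{lem}\label{lem:spec}
Let $I$ be a closed normal subalgebra. For $Z=Z^*\in L_0+I_0$, the spectrum of the group $e^{it\ad Z}$ on $I$ lies in $[-r,r]$, where $r=2\|Z\|_{3m_0}$.
\end{lem}

\begin{proof}
Let $X\in I$ be homogeneous with $\|X\|_{2m_0}=0$. An iterated commutator of $X$ with homogeneous elements of $L_+$ is zero if their degrees add up to more than $2m_0$. Otherwise it annihilates $V$, as one sees by expanding it. Since $L_+$ generates $\cH$ from $V$, we get $X=0$.

Now let $X\in I$ be homogeneous and $f$ a Schwartz function whose Fourier transform vanishes near $[-r,r]$. The preceding observation shows that $\int f(t)e^{it\ad Z}X\,\dd t=0$.
\end{proof}

\begin{prop}[Factorization]\label{prop:fact}
Let $I$ be a normal subalgebra, $M:=M_I$, and let $\cH^0$ be the closed $I$-invariant subspace generated by $V$.
\begin{description}
\item[\rm(a)] $I^c\cap I^{cc}=\C\1$, and $M$ is a factor.
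\item[\rm(b)] There are homogeneous partial isometries $w_\alpha\in I^c$ with initial spaces in $\cH^0$ and $\sum w_\alpha w_\alpha^*=\1$.
\item[\rm(c)] Each $Y\in L_j$ is a sum of operators $Y_I\in I^{cc}$ and $Y'\in I^c$ of degree $j$ and of linear growth. Moreover, $\pi(G)\subseteq\mathrm U(M)\mathrm U(M')$.
\item[\rm(d)] If some $P_n\cH$ contains a non-zero graded $I$-invariant subspace, then $M$ is of type {\rm(B)}.
\end{description}
\end{prop}

\begin{proof}
(a) The commutative $*$-algebra $I^c\cap I^{cc}$ is normalized by $L$, and it has degree zero by Lemma~\ref{lem:basic}(a). A projection $p$ in it satisfies $[p,[p,L]]=0$, so $p\in L^c=\C\1$. The center of $M$ is generated by its homogeneous elements, hence is trivial as well.

(b) The projection onto the closure of $I^c(\cH^0\cap\cD)$ lies in $I^c\cap I^{cc}$, so it is $\1$. Now use polar decomposition and Zorn's Lemma.

(c) Let $\cH^b$ be the closed $I$-invariant subspace generated by $\ker I_-\cap\cH_b$. These subspaces are mutually orthogonal with sum $\cH$. Let $N'\in I^c$ act on $\cH^b$ by $b$. An element of $I^c$ of degree $k$ maps $\cH^b$ to $\cH^{b+k}$. Hence $N_I:=N-N'$ lies in $I^{cc}$, and $0\le N_I\le N$.

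Let $j\ne0$ and decompose $Y$ into eigenvectors $Y^{[k]}$ of $\ad N'$. They have linear growth. Since $[Y,I]\subseteq I$ commutes with $N'$, each $Y^{[k]}$ with $k\neq0$ lies in $I^c$. It then commutes with $N_I$, so it vanishes unless $k=j$. For $T\in I^c$, the operator $[Y^{[0]},T]$ lies in $I^c$ and has $\ad N_I$-eigenvalue $j$, so it is zero. We may thus take $Y_I:=Y^{[0]}$.

Let $j=0$, and let $R\subseteq B(V)$ be the commutant of $I_0$. For each product $u$ of elements of $I$, the compression $P_0uP_0$ commutes with $R$. So every $T\in R$ extends to a bounded operator $\tilde T$ on $\cH^0$ commuting with $I$, and these extensions form the commutant of $M$ on $\cH^0$.

The bounded operator $Y|_V$ normalizes $R$. By the Kadison--Sakai Theorem there is a $B\in R$ such that $Z:=Y|_{\cH^0}-\tilde B$ commutes with all $\tilde T$. Then $Y_I:=\sum w_\alpha Zw_\alpha^*$ lies in $I^{cc}$ and has the same commutators with $I$ as $Y$. The $w_\alpha$ have non-negative degree, so $\|Y_I\|_n\le\|Y\|_n+\|B\|$.

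For $Y\in\dd\pi(\g)$ we can choose $Y_I$ and $Y'$ skew-hermitian. All three operators are essentially skew-adjoint on $\cD$. Therefore $e^{Y_I}\in M$, $e^{Y'}\in M'$ and $e^Y=e^{Y_I}e^{Y'}$.

(d) The operator $N_I$ is affiliated with the factor $M$ and bounded on the range of a non-zero projection in $M'$. So it is bounded, and $\cH^0\subseteq P_k\cH$ for some $k$. By (b), the $Y_I$ are bounded. Compressing to $\cH^0$ gives $\|[Y_I,T]\|\le2\|Y\|_k\|T\|$ for $T\in M$.
\end{proof}

\begin{rem}\label{rem:integ}
By (c), types (F), (H) and (C) can be recognized infinitesimally. Suppose that $M_I=B(\cH_1)\otimes\1$, where $\cH_1$ carries a model representation $\pi_1$. It then suffices to find a continuous homomorphism $\varphi$ with $\dd\pi(y)-\dd\pi_1(\varphi(y))\otimes\1\in I^c$ for all $y\in\g$.
\end{rem}

\section{Tripotents}\label{sec:3}

In Sections~\ref{sec:3}--\ref{sec:7}, $\cJ$ is a closed normal subalgebra containing $\1$ such that
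\begin{description}
\item[\rm(J1)] $L\subseteq\cL:=\cJ+\cJ^c$, and
\item[\rm(J2)] the elements of linear growth are dense in $\cJ$.
\end{description}
By (J1), the center of $\cJ$ is $\C\1$ and its $*$-invariant ideals are normal subalgebras. For homogeneous $Y\in\cL$, the maps $e^{t\ad Y}$ are automorphisms of $\cJ$. We assume that the highest degree $m$ occurring in $\cJ$ is positive.

\begin{defn}
Put $\{x,y,z\}:=[[y^*,x],z]$. A homogeneous element $x\ne0$ of $\cJ$ is {\it flat} if its degree is positive and $\{x,x,x\}=0$. It is a {\it non-compact}, resp., {\it compact tripotent} if $\{x,x,x\}=2x$, resp., $-2x$. For a tripotent $E$ we put $h_E:=\pm[E^*,E]$ accordingly, so that $[h_E,E]=2E$. Then $E,E^*,h_E$ span a copy of $\mathfrak{sl}_2(\C)$ with real form $\mathfrak{su}_{1,1}$, resp., $\mathfrak{su}_2$.
\end{defn}

\begin{lem}[Spectral Lemma]\label{lem:calc}
Let $j>0$, and let $B\subseteq\cJ_j$ be a closed subspace with $[B,B]=0$ and $\{B,B,B\}\subseteq B$. For $x\in B$ put $\Delta:=\frac12\ad[x^*,x]$. Then $x$ lies in the closed span of those tripotents and flat elements which belong to the closed real span of the $\Delta^kx$, $k\ge0$.
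\end{lem}

\begin{proof}
Let $x_k:=\Delta^kx$, so that $x_k^*=(-\Delta)^kx^*$. We show by induction that $h_k:=[x_l^*,x_i]$ depends only on $k=i+l$. If this holds for $k$, then $h_k$ is hermitian, and $[B,B]=0$ gives $[h_k,x]=2x_{k+1}$. Sum the identities $\Delta h_k=[x_l^*,x_{i+1}]-[x_{l+1}^*,x_i]$ over $i+l=k$. This yields
\[ (k+1)\Delta h_k=[x^*,x_{k+1}]-[x_{k+1}^*,x]=\tfrac12[h_k,h_0]=-\Delta h_k . \]
So $\Delta h_k=0$. This is the claim for $k+1$, and it also gives $[h_k,x_i]=2x_{i+k+1}$. For polynomials in a real variable $s$, the elements $x(p):=p(\Delta)x$ therefore satisfy
\begin{equation}\label{eq:calc}
[x(q)^*,x(p)]=[x^*,x(p\bar q)],\qquad\{x(p),x(q),x(r)\}=2x(sp\bar qr).
\end{equation}

By Lemma~\ref{lem:basic}(a), $\|x(p)\|_n^2\le c\|x(|p|^2)\|_n$ with $c=2(n+1)\|x\|_n$. Iteration and the spectral radius formula give $\|x(p)\|_n\le c\max_\Sigma|p|$, where $\Sigma\subseteq\R$ is the spectrum of $\Delta$ on $B(P_n\cH,P_{n+j}\cH)$. So $p\mapsto x(p)$ extends to bounded Borel functions. The identities \eqref{eq:calc} persist by separate continuity.

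Now $x(1_{\{0\}})$ is zero or flat. For a Borel set $\Omega$ with compact closure in one of the open half lines, $x(|s|^{-1/2}1_\Omega)$ is zero or a tripotent. These elements have $x=x(1)$ in their closed span.
\end{proof}

For the rest of this section, $\cJ$ contains no flat elements and $E\in\cJ_m$ is a tripotent. As $(\ad E)^3=0$, the operator $\ad h_E$ defines a decomposition
\[ \cJ=\cJ^{(-2)}\oplus\dots\oplus\cJ^{(2)},\qquad A:=\cJ^{(2)}=(\ad E)^2\cJ\subseteq\cJ_m . \]
We refer to the upper index as the {\it weight}. The closed span of the spaces $\cJ^{(i)}$ and $[\cJ^{(i)},\cJ^{(-i)}]$ with $i\ne0$ is an ideal $I(E)$.

By the Peirce calculus (\cite{Lo77}), $A$ is a Jordan $*$-algebra with unit $E$, product $ab=\pm\frac12\{a,E,b\}$ and involution $a^\sharp=\pm\frac12\{E,a,E\}$. Its non-zero {\it projections} $e=e^2=e^\sharp$ are tripotents of the same type as $E$.

If $e,e'$ are orthogonal projections, then $[e'^*,e]$ has $h_e$-weight $2$ and degree $0$, so it vanishes. The two copies of $\mathfrak{sl}_2$ thus commute, and $h_{e+e'}=h_e+h_{e'}$. By the Weyl symmetries, the joint weights $(i,k)$ of $(h_e,h_{e'})$ on $\cJ$ satisfy $|i|+|k|\le2$.

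\begin{lem}\label{lem:proj}
Every closed $\sharp$-invariant subtriple of $A$ is the closed span of its elements $u$ with $u=u^\sharp=u^3$. In particular, the projections span a dense subspace of $A$.
\end{lem}

\begin{proof}
Applied to self-adjoint elements, Lemma~\ref{lem:calc} produces self-adjoint $u$ with $u^3=\pm u$. If $u^3=-u\ne0$, then $u+iu^2$ is flat, which is excluded. If $u^3=u$, then $u$ is the difference of the projections $\frac12(u^2\pm u)$.
\end{proof}

\begin{lem}\label{lem:weights}
{\rm(a)} If $E$ is compact, then $h_E$ and $E$ are bounded.

{\rm(b)} If $E$ is non-compact, then $h_E$ has a lowest eigenvalue $\lambda(E)>0$ and $\Spec h_E\subseteq\lambda(E)+\N_0$.
\end{lem}

\begin{proof}
(a) Since $[E,\cL_+]=0$, all weights on $\cL_+$ are non-negative. As $\cL_+$ generates $\cH$ from $V$, we have $h_E\ge-\|h_E\|_0$. In a unitary $\mathfrak{su}_2$-module this bounds all spins.

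(b) The operator $e^{2\pi ih_E}$ commutes with $L$, so it is scalar. Since $E^*$ is locally nilpotent, $h_E\ge0$. It remains to show that $V_0:=\ker h_E$ is zero.

The operator $E$ annihilates $V_0$, so $E^*$ annihilates $\ker(h_E-2)$. For $v\in V_0\cap\cD$ and $y,z\in\cJ^{(1)}$, this gives $[[E^*,y],z]v=E^*yzv=0$. Taking $[E^*,y]=z^*$ we find $zv=0$. Each projection $e\in A$ satisfies $0\le h_e\le h_E$, so $ev=0$, and $Av=0$ by Lemma~\ref{lem:proj}. Thus $V_0$ is a proper $L$-invariant subspace.
\end{proof}

\begin{rem}\label{rem:fd}
Let $\fs\subseteq\cJ$ be a finite dimensional simple graded $*$-subalgebra with $\fs_+\ne0$. The real form of $\fs_0$ is compact, since it acts by bounded operators on each $\cH_n$. For the coroots $h$ of roots of non-zero degree, $e^{2\pi ih}$ is scalar. Hence $\cH$ is a direct sum of irreducible unitary lowest weight modules of $\fs$, and Theorem~\ref{a:ehw} applies.
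\end{rem}

\section{Flat elements and Fock representations}\label{sec:4}

In this section we show that one flat element produces a Heisenberg ideal. This is the only place where (J2) is used.

\begin{lem}\label{lem:flat}
If $x\in\cJ_j$ is flat, then $q:=x+x^*$ satisfies $(\ad q)^2\cJ\subseteq\C\1$.
\end{lem}

\begin{proof}
The element $c:=[x^*,x]$ commutes with $x$ and $x^*$. Commuting the relation $(\ad x)^k=0$ with $\ad x^*$ a total of $k$ times gives $(\ad c)^k=0$ on $\cJ$. By Lemma~\ref{lem:basic}, $c$ is a positive scalar, and we may assume $c=\1$.

Now $x$ is a creation operator, $\ad q$ is nilpotent, and $\la Ne^{itq}\xi,e^{itq}\xi\ra=jt^2\|\xi\|^2+O(t)$ as $t\to\infty$, for $\xi\in\cD$. Let $Y=Y^*\in\cJ$ have linear growth. Then the polynomial
\[ \la Ye^{itq}\xi,e^{itq}\xi\ra=\sum_k\frac{(-it)^k}{k!}\la((\ad q)^kY)\xi,\xi\ra \]
is bounded by $Ct^2\|\xi\|^2+O(t)$. So $(\ad q)^3Y=0$, and $z:=(\ad q)^2Y$ is a bounded hermitian operator.

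By (J2), $(\ad q)^3=0$ on $\cL$, and Theorem~\ref{a:alg}(a) gives $(\ad z)^3=0$. The operator $[z,N]$ is bounded, being a combination of the homogeneous components of $z$. From $(\ad z)^2[z,N]=0$ we get $[z,[z,N]]=0$, because $e^{it\ad z}$ is isometric on $B(\cH)$. By Lemma~\ref{lem:basic}(c) and (b), $z$ is central in $\cJ$. Now use (J2) again.
\end{proof}

\begin{prop}\label{prop:F}
If $\cJ$ contains a flat element, then it has a non-scalar $*$-ideal whose factor is of type {\rm(F)}.
\end{prop}

\begin{proof}
The set $\Sigma:=\{x\in\cJ:(\ad x)^2\cJ\subseteq\C\1\}$ is invariant under $*$ and under automorphisms. So its closed span $\fh$ is a $*$-ideal, and it is non-scalar by Lemma~\ref{lem:flat}.

Take a finite subset of $\Sigma$ containing $\1$ whose span is graded and $*$-invariant. By Theorem~\ref{a:alg}(b), applied to $\cJ/\C\1$, it generates a finite dimensional nilpotent Lie algebra $\fn$ spanned by elements of $\Sigma$. By the PBW Theorem and Lie's Theorem, $\fn$ acts nilpotently on $\cJ$. Hence $\fn_0=\C\1$ by Lemma~\ref{lem:basic}(b).

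Suppose that $[\fn,\fn]\not\subseteq\C\1$. The last non-scalar term of the lower central series then contains a homogeneous $x\ne0$ of positive degree. We have $x\in[\fn,\fn]$ and $[x^*,\fn]\subseteq\C\1$, so $[x^*,x]=0$. This contradicts Lemma~\ref{lem:basic}(a). Thus $[\fh,\fh]\subseteq\C\1=\fh_0$.

Let $\cK$ be the completion of $\fh_+$ for the scalar product $[y^*,x]$. Then $\cH$ is the tensor product of the Fock space over $\cK$ with $\ker\fh_-$. Let $Y=\dd\pi(y)$, and let $v\in V$ be a unit vector. Applying $[Y,x]$ and its adjoint to $v$ shows that $\ad Y$ is a derivation of $\fh$ of norm $\le C\|y\|$. For a homogeneous orthonormal family $(x_k)$ in $\fh_+$, we have $[x_k^*,[x_l^*,Y]]v=x_k^*x_l^*Yv$, and therefore
\[ \sum_{k,l}\big|[x_k^*,[x_l^*,Y]]\big|^2\le m_0^2\|Yv\|^2 . \]
This is the Hilbert--Schmidt condition. The action of $\g$ on $\fh$ is thus a continuous homomorphism into $\cK\rtimes\mathfrak{sp}_{\rm res}(\cK)$, and Remark~\ref{rem:integ} applies.
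\end{proof}

{\it In Sections~\ref{sec:5}--\ref{sec:7} we assume that $\cJ$ has no flat elements.}

\section{Extremal tripotents}\label{sec:5}

An element $e\in\cJ$ is {\it extremal} if $[e,[e,\cJ]]\subseteq\C e$. In this section $E\in\cJ_m$ is an extremal tripotent. By Lemma~\ref{lem:proj}, this means that $E$ is not a sum of two non-zero orthogonal projections of $A$.

\subsection{A locally finite ideal}

\begin{lem}\label{lem:locfin}
There is a directed union $S$ of finite dimensional simple graded $*$-subalgebras $\fs\subseteq\cJ$, each containing $E$ as a long root vector, which is invariant under $e^{\ad Y}$ for all homogeneous $Y\in\cL$. In particular, its closure $I$ is a $*$-ideal.
\end{lem}

\begin{proof}
The set of extremal elements is invariant under $*$ and under $e^{it\ad N}$. By Theorem~\ref{a:alg}(b), the Lie algebra $\tilde S$ which it generates is a directed union of finite dimensional graded $*$-subalgebras $\fa$ containing $E$.

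Let $x$ be a homogeneous element of positive degree in the radical of $\fa$. Then $[x^*,x]$ acts nilpotently on $\fa$, so $\{x,x,x\}=0$ by Lemma~\ref{lem:basic}(b), and $x=0$. The radical thus lies in the reductive algebra $\fa_0$ and commutes with $\fa_\pm$. So $\fa$ is reductive.

A non-central extremal element of $\fa$ lies in a single simple ideal. Let $\fs$ be the simple ideal containing $E$, and let $S$ be the union of these. Then $S$ is the ideal of $\tilde S$ generated by $E$, and each extremal element lies in $S$ or commutes with it. For small $t$, the extremal element $e^{t\ad Y}E$ does not commute with $E^*$, so it lies in $S$. This proves the invariance.
\end{proof}

Let $f$ be the invariant symmetric bilinear form on $S$ with $[e,[e,X]]=f(e,X)e$ for long root vectors $e$. On each $\fs$ it is a multiple of the Killing form. The long root vectors span $S$ and are extremal in $\cJ$. Hence $f(X,\cdot)$ extends continuously to $\cJ$ for each $X\in S$.

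\subsection{The compact case}

\begin{prop}\label{prop:U}
If $E$ is compact, then $M_I$ is of type {\rm(B)} or {\rm(U)}.
\end{prop}

\begin{proof}
By Remark~\ref{rem:fd}, the real form of $\fs$ is compact or hermitian. In the hermitian case the top degree lies in $\fp^+$, which contains no compact tripotent. So all these real forms are compact, and $S$ is spanned by unitary conjugates of the bounded operator $E$. If $\dim S<\infty$, then Proposition~\ref{prop:fact}(d) applies.

Let $\dim S=\infty$. The form $-f(X,X'^*)$ is a scalar product on $S$. The roots of all $\fs$ have uniformly bounded length, so the bracket is continuous. The completion of the real form of $S$ is thus a Hilbert--Lie algebra. It is simple, because the projection onto a closed ideal compresses to a scalar on each $\fs$. By Theorem~\ref{a:cl}(b) it is some $\fu_2(\cK)$. Long root vectors remain extremal in the completion, so they have finite rank.

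We claim that the formula $f(\varphi(Y)X,X')=f([Y,X],X')$ defines bounded operators $\varphi(Y)$ for $Y\in L$. For hermitian $Y\in L_0$, the group $e^{it\ad Y}$ is unitary on the completion, and Lemma~\ref{lem:spec} gives $\|\varphi(Y)\|\le2\|Y\|_{3m_0}$. For homogeneous $Y$ of positive degree, $\ad Y$ preserves $S$ and has adjoint $\ad Y^*$. The argument of Lemma~\ref{lem:basic}(a), applied to the grading of $S$, gives
\[ \|\varphi(Y)\|^2\le(2m+1)\|\varphi([Y^*,Y])\|. \]
So $\varphi\circ\dd\pi$ is a continuous homomorphism into the bounded derivations.

Finally, let $y\in\g$ be small and $X\in S$. Write $ty$ as a BCH product $y_+*y_0*y_-$ of elements of positive, zero and negative degree, which depend analytically on $t$. Let $Y_+,Y_0,Y_-$ be their images in $L$. The blocks of
\[ \pi(\exp ty)X\pi(\exp ty)^{-1}\quad\text{and}\quad e^{\ad Y_+}e^{\ad Y_0}e^{\ad Y_-}X\in S \]
are analytic in $t$ and have the same Taylor series. Hence $\pi(\exp y)$ preserves $S$ and acts on it by $e^{\varphi(\dd\pi(y))}$.
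\end{proof}

\subsection{The non-compact case}

\begin{prop}\label{prop:H}
If $E$ is non-compact, then $M_I$ is of type {\rm(H)}.
\end{prop}

\begin{proof}
{\bf Step 1} (A $JH^*$-triple). By Remark~\ref{rem:fd}, each $\fs$ is hermitian. As $\fs_0$ is compact, exactly one Cartan involution of $\fs$ preserves the grading, and its space $\fp^+(\fs)$ lies in $\fs_+$.

For $\fs\subseteq\fs'$, the Cartan involutions of $\fs'$ extending that of $\fs$ form a closed convex subset of the symmetric space of $\fs'$. It is non-empty by \cite{Mo55}, so it contains a fixed point of the circle $e^{it\ad N}$. The Cartan decompositions are therefore compatible, and we obtain a $3$-grading
\[ S=\fp^-\oplus\fk\oplus\fp^+,\qquad\fp^+\subseteq S_+ . \]

Put $\|x\|^2:=\frac12f(x,x^*)$ on $\fp^+$. Every $x\in\fp^+$ has the form $\sum t_iE_i$ with $\|x\|^2=\sum t_i^2$. Here the $E_i$ are orthogonal tripotents, conjugate to $E$ under the maximal compact subgroup belonging to some $\fs$. The completion $\fp$ of $\fp^+$ is thus a positive $JH^*$-triple. It is simple because each $\fp^+(\fs)$ is.

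{\bf Step 2} (Estimates). Let $V_S$ be the closure of $\ker\fp^-$. Choose a long root vector $E_0\in\fp^+$ of minimal degree, normalized to be a tripotent. It commutes with $\fk_-$, so the $h_{E_0}$-weights on $\fk_+$ are non-positive.

The space $V_S$ is orthogonal to $\fp^+\cD$, so it is generated by $\fk_+$ from $\ker I_-$. By Proposition~\ref{prop:fact}(b), the closure of $\ker I_-$ is $\bigoplus w_\alpha V$, on which $h_{E_0}\le C:=\|h_{E_0}\|_0$. Hence $h_{E_0}\le C$ on $V_S$. Since $[x^*,x]=\sum t_i^2h_{E_i}$, we obtain
\begin{equation}\label{eq:equiv}
\lambda(E)\|x\|^2\le[x^*,x]\le C\|x\|^2\quad\text{on }V_S .
\end{equation}

The spaces $(\fp^+)^kV_S$ are mutually orthogonal, and those with $k\le n$ span a dense subspace of a space containing $\cH_n$. On them $[x^*,x]\le(C+2n)\|x\|^2$. By Lemma~\ref{lem:basic}(a), the inclusion of $\fp^+$ extends to $\fp\to I$. Its image is closed in $\cO$, because $\fp$ is reflexive and $x\mapsto xP_0$ is bounded below. So $\fp$ is the closure of $\fp^+$, and \eqref{eq:equiv} holds on $\fp$.

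{\bf Step 3} (The representation of $I$). As in Proposition~\ref{prop:fact}, the commutant of $\fk$ on $V_S$ is isomorphic to the factor $M_I'$. If $\dim\fp<\infty$, this shows that $\cH$ is a multiple of one irreducible module.

Let $\dim\fp=\infty$ and use Theorem~\ref{a:cl}(a). Type IV is excluded by \eqref{eq:equiv} and Theorem~\ref{a:ehw}(ii). In types I--III, let $\fk_{\rm fin}$ be spanned by the $[y^*,x]$ with $x,y\in\fp$ of finite rank. Its commutator algebra has codimension one and consists of one or two algebras of traceless finite rank operators.

Apply Theorem~\ref{a:ehw}(iii) to the standard finite dimensional graded subalgebras. It shows that the commutator algebra acts on $V_S$ continuously for the operator norm. By Theorem~\ref{a:cl}(c) and factoriality, $V_S$ is a multiple of one highest weight module of $\fk_{\rm fin}$, whose weight differs from a character by a finitely supported weight. This module generates a unitary highest weight module, so it occurs in the list of \cite{NO98}. By \cite[Sect.~7]{Ne12} it extends to a representation $(\pi_1,\cH_1)$ of the family (H). Thus $M_I=B(\cH_1)\otimes\1$.

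{\bf Step 4} (The action of $\g$). Let $\Gamma$ act on $(\fp^+)^kV_S$ by $k$. The operator $\mathrm{id}_\fp$ is induced by the strong limit of a bounded net in $\fk_{\rm fin}$. Up to a fixed character, $\fk_{\rm fin}$ acts on each eigenspace of $\Gamma$ by tensor representations of bounded order. Hence $\Gamma\in I+\C\1$, and $[\Gamma,L]\subseteq I$.

Each $Y=\dd\pi(y)$ with $y\in\g$ therefore has the form $x+Y^0-x^*$, where $x\in\fp$ and $[Y^0,\Gamma]=0$. By \eqref{eq:equiv}, both $\|x\|$ and the norm of $\ad Y^0$ on $\fp$ are at most $C\|y\|$. The derivation $\ad Y^0$ is skew-hermitian because $f$ is invariant. So $y\mapsto(\ad Y^0,x)$ is a continuous homomorphism $\g\to\g(\fp)$, and Remark~\ref{rem:integ} applies.
\end{proof}

\section{Compact tripotents and bounded representations}\label{sec:6}

For compact tripotents which are not extremal, a minimality argument gives a bounded representation of $G$.

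\begin{prop}\label{prop:B}
If $\cJ_m$ contains a compact tripotent, then $\cJ$ has a non-scalar $*$-ideal whose factor is of type {\rm(B)} or {\rm(U)}.
\end{prop}

\begin{proof}
Choose a compact tripotent $E\in\cJ_m$ for which the integer $n:=\|h_E\|$ is minimal. If $E$ is extremal, then Proposition~\ref{prop:U} applies.

Otherwise $E=e+e'$ with non-zero orthogonal projections. The joint weights $(i,k)$ of $(h_e,h_{e'})$ on $\cH$ satisfy $|i|+|k|\le n$. By minimality, $T:=\ker(h_{e'}-n)$ is non-zero. It is annihilated by $\cJ^{(i,k)}$ if $k>0$, and also if $k=0\ne i$.

The part of weight $(0,0)$ in $I(e)$ is the closed span of the spaces $[\cJ^{(i,k)},\cJ^{(-i,-k)}]$ with $i\ne0$. For $k=0$ these annihilate $T$. For $k\ne0$ they have degree zero, because
\[ \cJ^{(1,1)}\subseteq\cJ_m\quad\text{and}\quad\cJ^{(1,-1)}=[e'^*,\cJ^{(1,1)}]\subseteq\cJ_0 . \]
So the elements of $I(e)$ of non-negative $h_{e'}$-weight preserve each space $T\cap\cH_l$. A product of more than $2n$ elements of negative $h_{e'}$-weight vanishes. By the PBW Theorem, $T\cap\cH_l$ generates an $I(e)$-module contained in $P_{l+2nm}\cH$. Now apply Proposition~\ref{prop:fact}(d) to $I(e)$.
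\end{proof}

\section{Small weights and continuous tensor products}\label{sec:7}

In this section we show that a lowest weight below $\frac12$ can only occur in rank one.

\begin{prop}\label{prop:C}
If $\cJ_m$ contains a non-compact tripotent $E$ with $\lambda:=\lambda(E)<\frac12$, then $\cJ$ has a non-scalar $*$-ideal whose factor is of type {\rm(C)}.
\end{prop}

\begin{proof}
Put $h:=h_E$, $V_E:=\ker(h-\lambda)$ and $\fw:=\cJ^{(1)}$. Every non-zero projection $e\in A$ satisfies $0<\lambda(e)\le\lambda$. By Remark~\ref{rem:fd} and Theorem~\ref{a:ehw}(i),
\begin{equation}\label{eq:gap}
\text{no projection of $A$ is a long root vector of a graded subalgebra $\mathfrak{sp}_4(\R)_\C$.}
\end{equation}

{\bf Step 1} ($A$ is associative). Suppose that the Peirce $\frac12$-space of a projection $e\in A$ is non-zero. By Lemma~\ref{lem:proj} it contains an element $u=u^\sharp=u^3\ne0$. Then $u$ and the projections $eu^2$ and $(E-e)u^2$ span a copy of the Jordan algebra $\mathrm{Sym}_2(\C)$. Together with their adjoints they generate $\mathfrak{sp}_4(\R)_\C$, contrary to \eqref{eq:gap}.

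So all projections are central, and $A$ is associative. Moreover, the joint weights of $(h_e,h_{E-e})$ on $\cJ$ lie on the coordinate axes. Hence $I(e)$ commutes with $I(E-e)$, and $h_e$ commutes with $\cL^{(0)}$.

Put $h_a:=[E^*,a]$ for $a\in A$. The following statements are clear for projections and extend by continuity. The formula $ay:=[h_a,y]$ makes $\fw$ an $A$-module, and the bracket $\fw\times\fw\to A$ is $A$-bilinear. The algebra $\cL^{(0)}$ commutes with $h_a$ and acts $A$-linearly on $A$ and on $\fw$. Finally, $[b^*,a]=h_{ab^\sharp}$.

{\bf Step 2} (The measure). Orthogonal graded $\cL^{(0)}$-invariant subspaces of $V_E$ generate orthogonal $L$-invariant subspaces of $\cH$. So $h_a$ acts on $V_E$ by a scalar $\mu(a)$. For a unit vector $v\in V_E\cap\cD$ we get $\|av\|^2=\mu(aa^\sharp)$.

This form is definite by Lemma~\ref{lem:proj}, since $\mu(e)>0$ for non-zero projections. Multiplications are bounded for it, because $2(ab)v=(h_a-\mu(a))bv$. Thus $A$ is a dense $*$-subalgebra of some $C(X)$, and $\mu$ is a measure on $X$ with full support.

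{\bf Step 3} (If $\fw\ne0$, it contains a compact tripotent). Let $\sigma y:=[E,y^*]$ for $y\in\fw$. For the Weyl automorphism $\tau$ of $E$ we have $\sigma y=\tau(y^*)$ and $(\sigma y)^*=-\tau(y)$. So $\sigma$ is an antilinear bijection $\fw_j\to\fw_{m-j}$ which exchanges compact and non-compact tripotents. By Lemma~\ref{lem:calc}, it suffices to find a non-zero closed abelian subtriple $B$ of some $\fw_j$ with $j>0$.

Let $j\ge m/2$ be maximal with $\fw_j\ne0$. If $\fw_j$ is abelian, take $B=\fw_j$. Otherwise $j=m/2$, and $\fw=\fw_j$. In this case let $\mathfrak m$ be the centralizer of $E$ and $E^*$ in $\cJ_0$. It acts trivially on $A$.

We claim that $\mathfrak m$ acts non-trivially on $\fw$. If not, then $[y^*,z]$ acts on $\fw$ as multiplication by $\frac12[[y^*,z],E]=-\frac12[\sigma y,z]$. For $\sigma y=z$, the Jacobi identity for $[y^*,[z,w]]$ then reads $-[z,w]z=\frac12[z,w]z$. Hence $[z,w]^2=0$ in $A$, and $\fw$ is abelian, a contradiction.

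Choose a hermitian $Z\in\mathfrak m$ acting non-trivially on $\fw$. Its spectra on $\fw$ and $\fw^*$ are compact (Lemma~\ref{lem:spec}) and symmetric (use $\sigma$). Scale $Z$ so that their maximum is $1$, and pick $0\ne x\in\fw$ with spectrum in $[0.9,1]$. Since spectra add under brackets, $(\ad x)^3=0$.

Let $B$ be the closure of $(\ad x)^2\fw^*$. It is non-zero because $x$ is not flat. It is abelian because its spectrum lies in $[0.8,1]$, while $Z$ commutes with $A$. It is a subtriple by Theorem~\ref{a:alg}(a). This completes the step.

We also note that
\begin{equation}\label{eq:nondeg}
y\in\fw,\ [y,\fw]=0\quad\Longrightarrow\quad y=0 .
\end{equation}
Indeed, these $y$ form a graded $\sigma$-invariant abelian subtriple. If it were non-zero, it would contain a compact tripotent $F$, and $[h_F,E]=-[F,\sigma F]=0$. Since $[F,E]=0$, this would force $\sigma F=0$.

{\bf Step 4} (A $3$-grading). If $\fw=0$, then $\cJ$ is $3$-graded with top component $A$, and we put $U:=0$. Otherwise let $F\in\fw$ be a compact tripotent. Then $\ad h_F$ acts on $A$ as multiplication by an integer valued function. Choose a spectral projection $e$ of this function with $eF\ne0$, and replace $(E,F)$ by $(e,eF)$. Steps 1--3 apply to the new $E$ as well, and now
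\[ [F,E]=0,\qquad[h,F]=F,\qquad[h_F,E]=kE . \]
Here $k\ge1$ because $\sigma F\ne0$.

The element $(\ad F^*)^kE$ is a multiple of a unitary conjugate of $E$, so it is injective on $\cD$. Its weight is $2-k$ and $h\ge0$, so $k\le2$. By Serre's relations, $k=2$ contradicts \eqref{eq:gap}. Hence $k=1$, and $E$, $F$ and their adjoints generate $\mathfrak{sl}_3(\C)$.

Next we show that $FV_E=0$. Let $v\in V_E\cap\cD$ be a unit vector with $h_Fv=-nv$, where $n\in\N_0$, and put $u:=\sigma F$. The relations
\[ [E^*,u]=-F^*,\qquad[u^*,u]=h-h_F,\qquad[u^*,F]=0 \]
give $E^*uFv=-nv$ and $\|uFv\|^2=n(n-1+\lambda)$. On $\ker(h-\lambda-2)$ the operator $E^*$ has norm $\sqrt\lambda$. Therefore $n^2\le\lambda n(n-1+\lambda)$, which forces $n=0$.

Let $E$ and $F$ have the roots $\varepsilon_1-\varepsilon_0$ and $\varepsilon_1-\varepsilon_2$, where $\varepsilon_0+\varepsilon_1+\varepsilon_2=0$. The $h$-weights of $\cJ$ are at most $2$, and $\ad h_F=1$ on $A$. So the only $\mathfrak{sl}_3$-weights of $\cJ$ are $0$, $\varepsilon_i-\varepsilon_l$ and $\pm\varepsilon_i$. Since $F$ and $F^*$ annihilate $V_E$ and $\cJ^{(0)}$ preserves it, the spaces
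\[ \cJ^{\varepsilon_1-\varepsilon_2}=[F,\cJ^0],\qquad\cJ^{\varepsilon_1}=[F,\cJ^{\varepsilon_2}],\qquad\cJ^{\varepsilon_2}=[F^*,\cJ^{\varepsilon_1}] \]
annihilate $V_E$.

For $y\in[\cJ^{\varepsilon_1},\cJ^{\varepsilon_2}]\subseteq\fw$, the subspace $[y,\fw]=[y,\cJ^{\varepsilon_1}]$ of $A$ therefore annihilates $V_E$. It is zero by Step 2, so $y=0$ by \eqref{eq:nondeg}. By the Weyl group and $*$, all brackets $[\cJ^{\varepsilon_i},\cJ^{\varepsilon_l}]$ and $[\cJ^{-\varepsilon_i},\cJ^{-\varepsilon_l}]$ vanish. The coefficient of $-\varepsilon_0$ thus defines a $3$-grading of $\cJ$, with top component
\[ A\oplus U,\qquad U:=\cJ^{\varepsilon_2-\varepsilon_0}\oplus\cJ^{-\varepsilon_0}. \]
The middle component preserves $V_E$, and the bottom component annihilates it. So do $[U^*,A]$ and $[A^*,U]$.

{\bf Step 5} (The Hilbert module). Write $\delta(x,y):=[y^*,x]$. For $a,b\in A$ and $u,w\in U$, define
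\[ \la a+u,b+w\ra:=ab^\sharp+\{u,w,E\}\in A. \]
The Jacobi identity gives $[\delta(u,E),\delta(E,w)]=\delta(u,w)-h_{\la w,u\ra^\sharp}$. Bracketing with $E$ shows that $\la w,u\ra^\sharp=\la u,w\ra$, so that
\begin{equation}\label{eq:delta}
\delta(u,w)=h_{\la u,w\ra}+[\delta(u,E),\delta(E,w)].
\end{equation}
Bracketing \eqref{eq:delta} with an element of $U$ proves \eqref{eq:ball} on $U$. If an argument lies in $A$, then \eqref{eq:ball} follows from $A$-linearity and comparison of weights. Restricting \eqref{eq:delta} to $V_E$, we find
\[ \delta(x,y)=\mu(\la x,y\ra)\quad\text{on }V_E,\qquad x,y\in A\oplus U . \]

In particular $\mu(aa^\sharp\la x,x\ra)\ge0$ for all $a$, so $\la x,x\ra\ge0$. The form is definite, since different degrees are orthogonal and there are no flat elements. Let $\cE$ be the completion of $A\oplus U$ to a Hilbert $C(X)$-module. As $A\oplus U$ generates $\cH$ from $V_E$, the relations in Examples~\ref{ex:models}(C) give
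\[ \cH\cong\cH_\mu\otimes V_E,\qquad M_{I(E)}=B(\cH_\mu)\otimes\1. \]

An element $Y$ of the middle component acts $A$-linearly on $A\oplus U$, because it preserves each ideal $I(e)$. From $[Y,x]v=Yxv-xYv$ we see that $\ad Y$ is bounded for the form $\mu(\la\cdot,\cdot\ra)$, with adjoint $\ad Y^*$. By $A$-linearity the same holds on $\cE$. With (J1) we obtain a homomorphism $\g\to\g(\cE)$. It is continuous for the norms defined by $\mu$, hence continuous by the Closed Graph Theorem. Now apply Remark~\ref{rem:integ}.
\end{proof}

\section{Proof of the Structure Theorem}\label{sec:8}

Call a non-scalar normal subalgebra {\it elementary} if its factor is of one of the five types. By Zorn's Lemma there is a maximal set $\{I^j:j\in J\}$ of pairwise commuting elementary subalgebras. Their sum $I$ is normal.

Decompose each $Y\in L$ as $Y_I+Y'$ according to Proposition~\ref{prop:fact}. The summands are unique up to scalars. So the $Y'$, together with $\1$, span a normal subalgebra consisting of elements of linear growth. Its closure $\cJ\subseteq I^c$ satisfies (J1) and (J2).

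Suppose that $\cJ\ne\C\1$. Then $\cJ$ contains an elementary subalgebra, as the following cases show.
\begin{itemize}
\item If $\cJ=\cJ_0$, then $\cJ$ preserves $V$, and Proposition~\ref{prop:fact}(d) applies.
\item If $\cJ$ contains a flat element, then Proposition~\ref{prop:F} applies.
\item Otherwise $\cJ_m$ contains tripotents by Lemma~\ref{lem:calc}. If one of them is compact, then Proposition~\ref{prop:B} applies. If one is non-compact and extremal, then Proposition~\ref{prop:H} applies.
\item In the remaining case, every tripotent $E\in\cJ_m$ is non-compact and splits as $e+e'$. From $h_E=h_e+h_{e'}$ we get $\lambda(e)+\lambda(e')\le\lambda(E)$. Repeated splitting gives a tripotent with $\lambda<\frac12$, and Proposition~\ref{prop:C} applies.
\end{itemize}
This subalgebra commutes with all $I^j$. It differs from them because $I\cap I^c\subseteq\C\1$. This contradicts maximality.

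Hence $\cJ=\C\1$, so that $L\subseteq I^{cc}$ and $I^c=\C\1$. The commuting factors $M_j:=M_{I^j}$ thus generate $B(\cH)$, and $\pi(G)\subseteq\mathrm U(M_j)\mathrm U(M_j')$ by Proposition~\ref{prop:fact}(c).

Finally, let $\dim V<\infty$. The algebras $I^j_0$ generate commuting factors in $B(V)$. So there is a unit vector $v\in V$ which generates an irreducible module for each of them. By the description of the commutant in the proof of Proposition~\ref{prop:fact}(c), $v$ defines a pure state on each $M_j$, hence a product state. Since $v$ is cyclic for the algebra generated by the $M_j$, the GNS construction gives the tensor product decomposition. \qed

\appendix
\section{Results quoted from the literature}\label{app:a}

\begin{thm}\label{a:an}
{\rm(a) (\cite{NSZ17})} If $\pi$ is a semibounded representation of a Banach--Lie group and $d\in W_\pi$, then $\pi$ has the same smooth vectors as the one-parameter group $\pi(\exp td)$.

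{\rm(b) (Kadison--Sakai; see \cite{BR87})} Every derivation of a von Neumann algebra is inner.
\end{thm}

\begin{thm}\label{a:alg}
In a complex Lie algebra the following hold.

{\rm(a) (\cite{Be77})} If $(\ad x)^3=0$ and $z=(\ad x)^2y$, then
\[ (\ad z)^2=(\ad x)^2(\ad y)^2(\ad x)^2\quad\text{and}\quad(\ad z)^3=0. \]

{\rm(b) (\cite{ZK90}, \cite[Sects.~2--4]{CSUW01})} Finitely many extremal elements generate a finite dimensional subalgebra. If they satisfy $(\ad x)^2=0$, then this subalgebra is nilpotent and spanned by elements with the same property. The non-zero extremal elements of a finite dimensional simple Lie algebra are its long root vectors.
\end{thm}

\begin{thm}[\cite{HC55, EHW83, Ja83}]\label{a:ehw}
Let a finite dimensional simple real Lie algebra have a non-trivial irreducible unitary lowest weight module. Then it is compact, or it is hermitian and its non-compact positive root spaces span the abelian subalgebra $\fp^+$. In the second case, let $[c,C]$ contain the spectrum of a long non-compact positive coroot on the lowest $K$-type, with $c$ the least eigenvalue.
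\begin{description}
\item[\rm(i)] For $\mathfrak{sp}_4(\R)$ we have $c\ge\frac12$.
\item[\rm(ii)] For $\mathfrak{so}_{2,n}$ we have $c\ge\frac n2-1$.
\item[\rm(iii)] For $\mathfrak{su}_{p,q}$, $\mathfrak{so}^*_{2n}$ and $\mathfrak{sp}_{2n}(\R)$, each factor $\mathfrak{su}_k$ of the maximal compact subalgebra acts on the lowest $K$-type by constituents of tensor powers of $\C^k$ or its dual. Their order is bounded in terms of $C$ alone.
\end{description}
\end{thm}

\begin{thm}\label{a:cl}
{\rm(a) (\cite{Ka83})} An infinite dimensional simple positive $JH^*$-triple is a space of rectangular, skew-symmetric or symmetric Hilbert--Schmidt operators (types {\rm I--III}), or a spin factor (type {\rm IV}).

{\rm(b) (Schue; see \cite[Sect.~1]{Ne14})} Every infinite dimensional simple Hilbert--Lie algebra is isomorphic to some $\fu_2(\cK)$.

{\rm(c) (\cite[Thm.~III.14]{Ne98})} A bounded unitary representation of the Lie algebra of compact skew-hermitian operators on an infinite dimensional complex Hilbert space is a direct sum of highest weight representations with finitely supported weights.
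\end{thm}

\section{Perspectives and open problems}\label{app:b}

\begin{prob}
Theorem~\ref{thm:main} does not cover cones without periodic elements. Does it remain true if $W_\pi$ only contains an element $d$ for which $0$ is isolated in $\Spec(\ad d)$? This is the splitting condition of \cite{Ne13}.
\end{prob}

\begin{prob}
If $V$ and $J$ are both infinite, the factors $M_j$ can be assembled in inequivalent ways, as for the representations of an infinite tensor product of matrix algebras. Decide which of these assemblies carry a representation of a given group $G$.
\end{prob}

\begin{prob}
Find a Structure Theorem for Fr\'echet--Lie groups with a circle action. Their gradings need not have a highest degree, and the Virasoro and affine Kac--Moody groups must be added to the list.
\end{prob}

\end{document}
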